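\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Non-uniqueness of static black holes]{Non-uniqueness of static black holes in Lovelock--Maxwell gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The uniqueness theorem for static, asymptotically flat black holes with non-degenerate horizons is proved to fail for Lovelock--Maxwell theories. In every spacetime dimension at least four, and for an open half-space of couplings, there are solutions with two horizons in equilibrium whose curvature is arbitrarily small on the scale of the couplings. In dimension five, every non-zero Gauss--Bonnet coupling also admits solutions with a connected, non-round horizon.
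\end{abstract}

\maketitle

\section{Introduction and statement of results}

Consider a Lorentzian metric $\mathbf g$ and a Maxwell field $F=dA$ on a manifold of dimension $n+1\geq4$. The curvature tensor $R$ and the square $F\otimes F$ are double forms of bi-degree $(2,2)$, so they can be multiplied and contracted \cite{L}. Writing $c$ for the contraction, we put
$$
\mathcal S^{(2k)}=\frac{c^{2k}R^k}{(2k)!},\qquad |F|^2=\frac{c^2(F\otimes F)}{2},\qquad \mathcal H=\frac{c^4\big(R\,(F\otimes F)\big)}{4!}.
$$
Thus $\mathcal S^{(2)}$ is half the scalar curvature, $\mathcal S^{(4)}$ is the Gauss--Bonnet term and $\mathcal H$ is Horndeski's coupling. We fix real numbers $\alpha,\beta,\gamma$ and study the Lagrangian
\begin{equation}\label{lag}
\mathcal S^{(2)}-\tfrac12|F|^2+\eps\big(\alpha\,\mathcal S^{(4)}+\beta\,|F|^4+\gamma\,\mathcal H\big),\qquad \eps\geq0.
\end{equation}
Its field equations are of second order \cite{Lo}, \cite{H}. The case $\eps=0$ is Einstein--Maxwell theory, and $\beta=\gamma=0$ is Einstein--Gauss--Bonnet--Maxwell theory.

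\begin{remark}\label{scale}
The dilation $(\mathbf g,A)\mapsto(\eps^{-1}\mathbf g,\eps^{-1/2}A)$ takes solutions for a given $\eps>0$ to solutions for $\eps=1$. Hence small $\eps$ describes large, weakly curved objects in one fixed theory. In four dimensions, (\ref{lag}) is the general parity-even four-derivative correction of Einstein--Maxwell theory up to field redefinitions \cite{DR}, except for a term quadratic in $F\wedge F$ which plays no role in electrostatics.
\end{remark}

A static field has the form $\mathbf g=-N^2dt^2+g$, $A=\phi\,dt$, where $g$, $N$ and $\phi$ are defined on an $n$-manifold $\Sigma$. We represent it by the Riemannian pair
$$
u=(G,A)=(N^2d\tau^2+g,\ \phi\,d\tau).
$$
The field equations become the Euler--Lagrange equations $\E(u)=(\E^G,\E^A)=0$ of (\ref{lag}) with $F\otimes F$ replaced by its negative. The flat solution on $\R^n$ is $u_\infty=(d\tau^2+dx^2,0)$.

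\begin{definition}
A \emph{static black hole} is a smooth static solution on a connected manifold $\Sigma$ with compact non-empty boundary, with $N>0$ in the interior, such that:
\begin{enumerate}
\item outside a compact set, $\Sigma$ is the exterior of a ball in $\R^n$, and $u-u_\infty=O(|x|^{2-n})$ with the corresponding decay of derivatives;
\item each boundary component $H$ is a non-degenerate horizon. This means that, for some $\kappa>0$, the tensors $G$ and $F$ extend smoothly to $D^2\times H$ when $\kappa\tau$ is taken as the polar angle of the disc $D^2$.
\end{enumerate}
\end{definition}

Passing from polar to hyperbolic polar coordinates extends $(\mathbf g,F)$ smoothly across a bifurcate Killing horizon of surface gravity $\kappa$.

For $\eps=0$ every static black hole is a Reissner--Nordstr\"om or Schwarzschild solution. This is due to Israel \cite{I}, Bunting and Masood-ul-Alam \cite{BM} and Masood-ul-Alam \cite{MA} for $n=3$, and to Gibbons, Ida and Shiromizu \cite{GIS} in higher dimensions. The Majumdar--Papapetrou solutions \cite{My} are not exceptions, since their horizons are degenerate. For $\eps\neq0$ the spherically symmetric Gauss--Bonnet black holes are known \cite{BD}, \cite{W}, and Birkhoff's theorem holds \cite{Z}. Uniqueness has been studied under additional assumptions in \cite{Ro}, and the axisymmetry of stationary black holes survives such corrections \cite{HIR}. To our knowledge it has remained open whether the static uniqueness theorem itself extends to these theories, even for solutions whose curvature is small on the scale of the couplings. We show that it does not.

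Our analytic setup resembles that in the work of de Lima and Santos on $2k$-Einstein structures \cite{LS}. They observed that at a metric of constant curvature $\mu$ the linearized Lovelock equation reduces to $\mu^{k-1}$ times the linearized Einstein equation. Although the equation is fully nonlinear, it can then be studied by elliptic theory, real analyticity and the implicit function theorem. They used this to prove rigidity, and we use the same general tools to construct solutions.

A pair $v=(h,\eta)$ is called \emph{static} if it is the derivative of a curve of static fields and is smooth on each $D^2\times H$. The smoothness condition fixes the surface gravity and the potential of each horizon. A dot denotes linearization, $\delta=-\operatorname{div}$, and $\delta^*Y=\frac12\mathcal L_YG$. Throughout,
$$
\theta=n-\tfrac94,\qquad\text{so that}\qquad \max\{n-3,\tfrac{n-2}2\}<\theta<n-2 .
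$$

\begin{definition}
The space $\mathfrak M_u$ of \emph{infinitesimal deformations} of a static black hole $u$ consists of the static $v=(h,\eta)=O(|x|^{-\theta})$ with $\dot\E_uv=0$ and $\delta_Gh=0$.
\end{definition}

For small $\eps$ and $q\in I_\eps=[0,1-\eps^{2/3}]$ there is a spherically symmetric black hole $u_q$ with charge $q$ and horizon radius one (Lemma \ref{sph}). Translating it along the $x^1$-axis gives a non-zero element $\mathfrak t_q\in\mathfrak M_{u_q}$. We call a field \emph{axisymmetric} if it is invariant under the group $O(n-1)$ fixing this axis.

\begin{theorem}\label{main}
Let $\eps>0$ be sufficiently small. For all but finitely many $q\in I_\eps$, the axisymmetric elements of $\mathfrak M_{u_q}$ are the multiples of $\mathfrak t_q$.
\end{theorem}

This allows two such black holes to be glued together, provided the force between them can be made to vanish. The relevant combination of the couplings is
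$$
\Xi=4(n-1)(n-2)\,\beta-2(n-2)(2n-3)\,\gamma-(n-3)(3n-4)\,\alpha .
$$

\begin{theorem}\label{main2}
Let $n\geq3$ and $\Xi>0$. For every sufficiently small $\eps>0$ and every $d\geq d(\eps)$ there is a static black hole with two non-degenerate horizons, at distance $d+o(d)$ from each other. It satisfies
$$
|R_G|+|F|+|\nabla F|\leq C(n,\alpha,\beta,\gamma).
$$
\end{theorem}

By Remark \ref{scale}, uniqueness therefore fails in each fixed theory with $\Xi>0$, among solutions of arbitrarily small curvature. The hypothesis holds for Einstein--Gauss--Bonnet--Maxwell theory with $\alpha<0$ and $n\geq4$. It also holds for the Euler--Heisenberg correction $\beta>0$, $\alpha=\gamma=0$, in particular in four dimensions. It says that the charge of a nearly extremal black hole can exceed its mass. This effect was computed by Kats, Motl and Padi \cite{KMP}, and the sign is the one predicted by the weak gravity conjecture \cite{AMNV}. The idea that such black holes repel each other is theirs. Solving modulo translations and then balancing forces goes back to Kapouleas \cite{K}. Static binaries held apart by a cosmological constant were found numerically in \cite{DGSW}.

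When the curvature is comparable to the inverse of the coupling, uniqueness fails even with a connected horizon, and even in vacuum.

\begin{theorem}\label{main3}
Let $n=4$, $\eps=1$, $\beta=\gamma=0$ and $\alpha\neq0$. There are static black holes with $\Sigma=[0,\infty)\times S^3$ whose horizon is a non-round Berger sphere. If $\alpha<0$ they can be chosen with $F=0$.
\end{theorem}

These solutions bifurcate from the spherical ones at the onset of a tensor instability, of the kind studied by Dotti and Gleiser \cite{DG} and Takahashi \cite{T}.

\section{Some preliminary facts}

Integrals over $\Sigma$ are taken with the measure $N\nu_g$. Near a horizon this amounts to integrating over $D^2\times H$, so integration by parts produces no boundary term there. Diffeomorphism invariance gives
\begin{equation}\label{noether}
\delta_G\E^G(u)=0\quad\text{whenever}\quad\E^A(u)=0,
\end{equation}
and the same holds for the linearization at a solution. For any static $u$ we define
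$$
\mathcal F_u(v)=\E(u+v)+(\delta^*_{G+h}\delta_Gh,0),\qquad L_uv=\dot\E_uv+(\delta_G^*\delta_Gh,\,d\delta_G\eta).
$$
Static fields satisfy $\delta_G\eta=0$, so on them $L_u$ is the derivative of $\mathcal F_u$ at $0$. The operator $L_u$ is formally self-adjoint when $\E(u)=0$. In general it is so up to terms of order zero that are linear in $\E(u)$.

For $\eps=0$ the operator $L_u$ is elliptic. Indeed, the symbol of the linearized Einstein tensor at $\xi$ is invertible on symmetric tensors over $\xi^\perp$ and vanishes on their orthogonal complement, and the reverse is true for $\delta^*\delta$. The Maxwell part is similar. As in \cite{LS}, the Gauss--Bonnet term enters the symbol only through the product $R\dot R$, and the other corrections also carry a factor $R$, $F$ or $\nabla F$. Two things follow.
\begin{itemize}
\item $L_u$ is elliptic whenever $|R_G|+|F|+|\nabla F|\leq C$ and $\eps\leq\eps_0(C)$.
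\item $L_\infty=L_{u_\infty}$ does not depend on $\eps$. It is a homogeneous elliptic operator with constant coefficients on $\R^n$.
\end{itemize}

Let $\rho\geq1$ be a function on $\Sigma$ comparable to $|x|$ at infinity. We write $C^j_\theta$ for the space of static fields with finite scale-invariant $C^{j,1/2}$ norm with weight $\rho^\theta$. Near a horizon the norm is computed on $D^2\times H$. We use the standard theory of these spaces in the following form \cite{LM}, \cite{Ba}.

\begin{lemma}\label{fred}
Let $P$ be a formally self-adjoint elliptic operator of order two. Suppose that at infinity $P$ differs from a homogeneous elliptic operator with constant coefficients by terms $O(\rho^{i-2-\theta})\partial^i$, $i\leq2$, with the corresponding decay of derivatives. Then $P:C^{j+2}_\theta\to C^j_{\theta+2}$ is Fredholm of index zero, and its range is the annihilator of its kernel. The kernel is the same for all weights in $(0,n-2)$. A solution of $Pv=0$ that is $O(\rho^{\omega})$ for some $\omega<1$ tends to a constant at infinity, at a power rate.
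\end{lemma}

A Killing field that decays at infinity vanishes. Hence $\delta\delta^*:C^2_\theta\to C^0_{\theta+2}$ is an isomorphism on static vector fields. Together with (\ref{noether}) this shows that $\ker L_u=\mathfrak M_u$ at a solution $u$. For any $u$, it also shows that a small $v\in C^3_\theta$ with $\mathcal F_u(v)=0$ satisfies $\delta_Gh=0$ and $\E(u+v)=0$. In the cases below, $v$ is then smooth by elliptic regularity. Also $L_\infty v=O(\rho^{-2\theta-2})$, which is integrable, so $v=O(\rho^{2-n})$.

\begin{lemma}\label{sph}
For small $\eps>0$ and $q\in I_\eps$ there is a spherically symmetric static black hole $u_q$ with horizon radius one. It is analytic in $(\eps,q)$, also near $(0,0)$, and $|R_G|+|F|+|\nabla F|$ is bounded independently of $\eps$ and $q$. In a suitable chart at infinity,
\begin{equation}\label{asym}
u_q-u_\infty=|x|^{2-n}\Big(2m\Big(\frac{dx^2}{n-2}-d\tau^2\Big),\,-\sqrt{\tfrac{n-1}{n-2}}\;q\,d\tau\Big)+O(|x|^{4-2n}),
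\end{equation}
where the mass $m=m(q)>0$ satisfies
\begin{equation}\label{mass}
2(m-q)=(1-q)^2-\frac{(n-2)\,\Xi}{2(3n-4)}\,\eps+O\big(\eps^2+\eps(1-q)\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $G=\sigma^2f\,d\tau^2+f^{-1}dr^2+r^2g_{S^{n-1}}$, $f=1-r^2\psi$ and $E=\phi'/\sigma$. Modulo a divergence, $N\mathcal S^{(2k)}_G$ equals $N\mathcal S^{(2k)}_g$, because the Lovelock tensors of $g$ are divergence free. Moreover
$$
\mathcal S^{(2k)}_g=\frac{(n-1)!}{2^k(n-2k)!}\,r^{1-n}(r^n\psi^k)'\qquad(2k\leq n).
$$
The reduced Lagrangian is therefore $\frac{n-1}2\sigma(r^nw)'+\sigma r^{n-1}\ell$, where
$$
w=\psi+\eps\tfrac{(n-2)(n-3)}2\alpha\psi^2,\qquad \ell=\tfrac12E^2+\eps\Big(\beta E^4-\gamma\tbinom{n-1}2\psi E^2\Big).
$$
Varying $\phi$, $\sigma$ and $\psi$ gives
\begin{equation}\label{ode}
\ell_E=D,\qquad \tfrac{n-1}2(r^nw)'=r^{n-1}(E\ell_E-\ell),\qquad \frac{\sigma'}\sigma=\frac{2\ell_\psi}{(n-1)\,r\,w_\psi},
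\end{equation}
with $D=\sqrt{(n-1)(n-2)}\,q\,r^{1-n}$. The angular equation follows from (\ref{noether}). Eliminating $E$, we find
$$
E\ell_E-\ell=\tfrac12D^2-\eps\Big(\beta D^4-\gamma\tbinom{n-1}2\psi D^2\Big)+O(\eps^2D^2).
$$

In the variables $s=1/r$ and $y=r^n\psi$, the system (\ref{ode}) is regular and analytic on $0\leq s\leq1$. We solve it for $q\in[0,1]$ and small $\eps$, with $f=0$ at $r=1$ and $\sigma=1$, $\phi=0$ at infinity. For $\eps=0$ the solution is $y=1+q^2-q^2s^{n-2}$, $\sigma=1$. Hence
$$
f=(1-s^{n-2})\big(1-q^2s^{n-2}+O(\eps)\big).
$$
For $q\in I_\eps$ this gives $f>0$ on $r>1$ and $f'(1)>0$. So $r=1$ is a non-degenerate horizon with $\kappa=\sigma(1)f'(1)/2$. The curvature and the field strength are bounded in terms of $f$, $\sigma$, $E$ and their first two derivatives.

Put $2m=y(0)$. The substitution $r=|x|+\frac m{n-2}|x|^{3-n}$ yields (\ref{asym}). Finally,
$$
2m=w|_{\psi=1}+\frac2{n-1}\int_1^\infty r^{n-1}(E\ell_E-\ell)\,dr .
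$$
For $\eps=0$ this equals $1+q^2$. For $q=1$ we have $\psi=2r^{-n}-r^{2-2n}+O(\eps)$, and the coefficient of $\eps$ is
$$
\frac{(n-2)(n-3)}2\,\alpha-\frac{2(n-1)(n-2)^2}{3n-4}\,\beta+\frac{(n-2)^2(2n-3)}{3n-4}\,\gamma .
$$
This is (\ref{mass}).
\end{proof}

Let $e_1=\partial/\partial x^1$. For the metric of $u_q$ we have $\delta\delta^*e_1=O(\rho^{-n})$. So there is a unique static vector field $V_q$ with
$$
\delta\delta^*V_q=0,\qquad V_q=e_1+O(\rho^{-\theta}).
$$
We define $\mathfrak t_q=\frac12\mathcal L_{V_q}u_q\in\mathfrak M_{u_q}$. Its metric part $\delta^*V_q$ is not zero, because $V_q(N)\not\equiv0$ by (\ref{asym}).

\section{The proof of Theorem \ref{main}}

We first treat the Schwarzschild solution, $\eps=q=0$. The result here is essentially that of Ishibashi and Kodama \cite{IK}. We derive the form we need by linearizing an identity of Israel's type.

Let $(h,\eta)\in\mathfrak M_{u_0}$ be axisymmetric. The equations for $h$ and $\eta$ decouple, and integration by parts gives $d\eta=0$, so $\eta=0$. Thus $h$ is a first order deformation of the static vacuum equations
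$$
N\operatorname{Ric}_g=\nabla^2N,\qquad \operatorname{div}\nabla N=0 .
$$
Put $b=|\nabla N|$ and $p=\frac{n-2}{n-1}$. Let $K^\circ$ be the trace-free second fundamental form of the level sets of $N$, and let $\top$ denote projection onto them. Bochner's formula gives
$$
N\operatorname{div}\big(N^{-1}\nabla b^{\,p}\big)=p\,b^{\,p-2}\big(b^2|K^\circ|^2+p|\nabla^\top b|^2\big).
$$
The right side vanishes to second order at the Schwarzschild solution. We also have $\operatorname{div}(N^{-1}\nabla N^2)=0$.

Consider $z=b^{\,p}-\kappa^p(1-N^2)$. On the Schwarzschild solution $N^2=1-r^{2-n}$ and $b=\kappa r^{1-n}$, so $z=0$. Its variation therefore satisfies $\operatorname{div}(N^{-1}\nabla\dot z)=0$. It vanishes on the horizon, where smoothness forces $b=\kappa$, and it is $O(r^{-\theta})$ at infinity. By the maximum principle, $\dot z=0$.

Subtracting from $h$ the Lie derivative of $G$ along $\dot Nb^{-2}\nabla N$, we arrange that $\dot N=0$. This vector field is smooth on $\R^2\times S^{n-1}$, since $\dot N/N$ and $N\nabla N$ are. The components of $h$ that pair $\partial_r$ with the spheres are smooth functions of $r\geq1$. They are removed by a vector field tangent to the spheres, obtained by integrating in $r$. Neither step changes $\dot z$. Hence $\dot b=0$, which means $h_{rr}=0$. What is left is $r^2k(r)$, where $k(r)$ is an axisymmetric tensor on $S^{n-1}$.

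The linearization of $\operatorname{div}\nabla N=0$ shows that $\partial_rk$ is trace free. The Codazzi equation and $\dot b=0$ show that it is divergence free. An axisymmetric trace-free tensor has the form $a(\vartheta)\big(d\vartheta^2-\frac1{n-1}g_{S^{n-1}}\big)$, where $\vartheta$ is the polar angle. If it is divergence free then $a\sin^{n-1}\vartheta$ is constant, so $a=0$. Thus $k$ is independent of $r$. The remaining equations say that $k$ is an infinitesimal Einstein deformation of the round sphere with the same Einstein constant. Hence $k$ is a Lie derivative of the round metric \cite{B}.

We conclude that the original tensor is $h=\delta^*Y$ for a smooth static vector field $Y$, which we may average to be axisymmetric. The second derivatives of $Y$ are determined by $\nabla h$ and the curvature, and this gives
$$
\partial^2Y=O(r^{-\theta-1})+O(r^{1-n})|\partial Y|+O(r^{-n})|Y| .
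$$
By Gronwall's inequality, $\partial Y$ converges at infinity, at a power rate, to a constant matrix. This matrix is skew because $h\to0$, and so it is zero by axisymmetry. Since $\delta\delta^*Y=0$, Lemma \ref{fred} shows that $Y$ tends to a constant vector, necessarily of the form $ae_1$. Then $Y-aV_0$ is a decaying solution, so it vanishes. Hence $(h,\eta)=a\mathfrak t_0$.

Now write all the solutions $u_q$ on the same manifold $\R^2\times S^{n-1}$, using $(\sqrt{r-1},\kappa\tau)$ as polar coordinates. The operators $L_{u_q}$, acting on axisymmetric fields, then form an analytic family of Fredholm operators. Their kernels contain $\mathfrak t_q$. By the above and upper semicontinuity, the kernel is one dimensional at $q=0$ for all small $\eps$. Fix such an $\eps$. Near each point of $I_\eps$, the kernel is isomorphic to that of a finite matrix depending analytically on $q$. So the set where its dimension exceeds one is either finite or all of $I_\eps$, and the second case has just been excluded. This proves Theorem \ref{main}.

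\section{The proof of Theorem \ref{main2}}

Fix a small $\eps$ and assume $\Xi>0$. By (\ref{mass}), the analytic function $q/m(q)$ exceeds $1$ at $q=1-\eps^{2/3}$, and it vanishes at $q=0$. It has finitely many critical points, and Theorem \ref{main} has finitely many exceptional values. We can therefore choose two reciprocal values of this function that avoid the images of all these points. This gives a non-exceptional $q_1$ and a compact interval $J$ of non-exceptional values $q_2$ such that
\begin{equation}\label{sign}
q_1q_2-m_1m_2\quad\text{has opposite signs at the two ends of }J,
\end{equation}
where $m_i=m(q_i)$. Below, all fields are axisymmetric and all estimates are uniform in $q_2\in J$.

Write $u_i$, $G_i$, $V_i$, $\mathfrak t_i$ for the objects associated with $q_i$, and put $v_i=u_i-u_\infty$ in the chart (\ref{asym}). Choose $r_0$ so that this chart covers $|x|\geq r_0$. Choose also a static symmetric tensor $\zeta_i$, supported in the compact part bounded by $|x|=r_0$, with $\int\langle\zeta_i,\delta^*V_i\rangle=1$. We regard $\zeta_i$ as a pair with zero Maxwell component.

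Let $p_1=0$ and $p_2=de_1$. Replace the balls $|x-p_i|\leq r_0$ of $\R^n$ by the compact parts of the two black holes, with the fields $u_i$. Outside these balls put
$$
u^d=u_\infty+\chi(x-p_2)\,v_1(x-p_1)+\chi(x-p_1)\,v_2(x-p_2).
$$
Here $\chi$ is a radial cutoff, equal to $0$ for $|x|\leq2r_0$ and to $1$ for $|x|\geq3r_0$. The two horizons may have different surface gravities. This causes no difficulty, since all fields are independent of $\tau$. The weight is now $\rho=\min_i|x-p_i|$, extended by a constant over the compact parts. Using the coordinates of the previous section near the horizons, we identify the function spaces for different $q_2$ in a continuous way.

We have $\dot\E_{u_\infty}v_i=O(|x|^{2-2n})$, and the coefficient of $\partial^j$ in $\dot\E_{u_i}-\dot\E_{u_\infty}$ is $O(|x|^{j-n})$. Expanding around $u_i$ where $|x-p_i|\leq d/2$, and around $u_\infty$ elsewhere, we get $\E(u^d)=O(d^{2-n}\rho^{-n})$, and likewise for derivatives. Hence
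\begin{equation}\label{err}
\|\E(u^d)\|_{C^1_{\theta+2}}\leq Cd^{2-n}.
\end{equation}

\begin{lemma}\label{unif}
For large $d$, the map
$$
(v,\lambda_1,\lambda_2)\mapsto\Big(L_{u^d}v-\lambda_1\zeta_1-\lambda_2\zeta_2,\ \int\langle v,\zeta_1\rangle,\ \int\langle v,\zeta_2\rangle\Big)
$$
is an isomorphism from $C^3_\theta\times\R^2$ to $C^1_{\theta+2}\times\R^2$, with inverse bounded independently of $d$. The operator $\delta\delta^*:C^2_\theta\to C^0_{\theta+2}$ of $u^d$ also has a uniformly bounded inverse.
\end{lemma}

\begin{proof}
The map has index zero by Lemma \ref{fred}, since the terms that spoil self-adjointness are compact. So it suffices to prove a uniform lower bound. Suppose that $d\to\infty$ along a sequence of unit vectors $(v,\lambda)$ whose images tend to zero.

Near the $i$-th horizon a subsequence converges to a solution of $L_{u_i}v=\lambda_i\zeta_i$ in $C^3_\theta$, with $\int\langle v,\zeta_i\rangle=0$. Pairing with $\mathfrak t_i$ gives $\lambda_i=0$, and then Theorem \ref{main} gives $v=0$. By the Schauder estimates, $\rho^\theta|v|$ must therefore stay bounded below at points where $\rho\to\infty$.

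Rescale so that $\rho=1$ at these points, and pass to a limit. We obtain a non-zero solution of $L_\infty v=0$ on $\R^n$ minus one or two points, bounded by the distance to them raised to the power $-\theta$. The singularities are removable because $\theta<n-2$. The solution then vanishes because $\theta>0$. This is a contradiction.

The proof for $\delta\delta^*$ is the same, and there is no kernel to consider.
\end{proof}

The nonlinear part of $\mathcal F_{u^d}$ satisfies quadratic estimates that are uniform in $d$. By (\ref{err}), Lemma \ref{unif} and the contraction principle, there are $v$ and $\lambda=(\lambda_1,\lambda_2)$, continuous in $q_2$, with
\begin{equation}\label{sol}
\mathcal F_{u^d}(v)=\lambda_1\zeta_1+\lambda_2\zeta_2,\qquad \|v\|_{C^3_\theta}+|\lambda|\leq Cd^{2-n}.
\end{equation}
Put $u=u^d+v=(G,A)$. Let $S_i$ be the sphere $|x-p_i|=d/3$, with outward Euclidean normal $\nu$, and consider the Euclidean integrals
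$$
\mathfrak f_i=\int_{S_i}\E^G(u)(\nu,e_1).
$$
The next two lemmas compute this flux and show that it is the only obstruction.

\begin{lemma}\label{force}
There is a constant $a_n\neq0$ such that
$$
\mathfrak f_1=d^{1-n}\big(a_n(q_1q_2-m_1m_2)+o(1)\big).
$$
\end{lemma}

\begin{proof}
The linearized Einstein tensor of a flat metric is divergence free. For a field defined near a sphere, we can cut it off inside and conclude that this tensor has zero flux through the sphere. So only the nonlinear part of $\E^G$ at $u_\infty$ contributes to $\mathfrak f_1$.

Near $S_1$, equations (\ref{asym}) and (\ref{sol}) give
$$
u-u_\infty=d^{2-n}U(x/d)+O(d^{2-n-\theta}),
$$
and each derivative gains a factor $d^{-1}$. Here $U$ is the sum of the two leading terms in (\ref{asym}), centered at $0$ and $e_1$. The cubic terms and the terms containing $\eps$ are of lower order. Thus $\mathfrak f_1=d^{1-n}(\Phi+o(1))$, where $\Phi$ is the flux through $|x|=1/3$ of the quadratic part of the Einstein--Maxwell tensor, evaluated on $U$.

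Now $\Phi$ is a quadratic form in $(m_1,m_2,q_1,q_2)$, which we regard as free variables. It has no terms $m_iq_j$, since $\E^G$ is even in $A$. It vanishes whenever $U$ is tangent, near the sphere, to a curve of exact Einstein--Maxwell solutions through $u_\infty$. The Reissner--Nordstr\"om family shows that this happens if $(m_1,q_1)=0$ or $(m_2,q_2)=0$. The Majumdar--Papapetrou family \cite{My} shows that it happens if $m_1=q_1$ and $m_2=q_2$. Hence $\Phi=a_n(q_1q_2-m_1m_2)$.

The coefficient of $q_1q_2$ comes from a non-zero multiple of the tensor $d\phi\otimes d\phi-\frac12|d\phi|^2dx^2$, whose divergence is $\Delta\phi\,d\phi$. It is therefore the Coulomb force between two unit charges, up to a non-zero factor.
\end{proof}

\begin{lemma}\label{bal}
If $d$ is large and $\mathfrak f_1=0$, then $\lambda=0$.
\end{lemma}

\begin{proof}
Let $Y$ be the divergence, for the metric of $u^d$, of the metric part of $v$. Then $Y\in C^2_{\theta+1}$, and (\ref{sol}) reads
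$$
\E^A(u)=0,\qquad \E^G(u)=\lambda_1\zeta_1+\lambda_2\zeta_2-\delta_G^*Y .
$$
By (\ref{noether}), $\delta_G\E^G(u)=0$. So $\delta_G\delta_G^*Y=\delta_G(\lambda_1\zeta_1+\lambda_2\zeta_2)$. Lemma \ref{unif} remains true for the nearby metric $G$, and it gives
$$
|Y|\leq C|\lambda|\rho^{-\theta},\qquad|\nabla Y|\leq C|\lambda|\rho^{-\theta-1}.
$$

Let $\Omega_i$ be the region bounded by $S_i$. There $|\nabla^j(G-G_i)|\leq Cd^{2-n}\rho^{-j}$ for $j=0,1$. Green's formula for $G$ gives
$$
\int_{S_i}\E^G(\nu,V_i)=\int_{\Omega_i}\langle\lambda_i\zeta_i-\delta^*Y,\delta^*V_i\rangle .
$$
The left side equals $\mathfrak f_i+O(|\lambda|d^{n-2-2\theta})$. On the right side, replacing $G$ by $G_i$ costs $O(|\lambda|d^{-\theta})$. After this replacement the first term is $\lambda_i$. Since $\delta\delta^*V_i=0$, the second term is an integral over $S_i$, of size $O(|\lambda|d^{n-2-2\theta})$. As $2\theta>n-2$, we obtain
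$$
\mathfrak f_i=\lambda_i+o(1)|\lambda|,\qquad i=1,2 .
$$

Next apply Green's formula outside $\Omega_1\cup\Omega_2$, with the vector field $e_1$. The flux at infinity vanishes, because $\E^G=O(\rho^{-\theta-2})$ and $\theta>n-3$. In this region $|\delta_G^*e_1|\leq C(\rho^{1-n}+d^{2-n}\rho^{-\theta-1})$, so the interior term is $O(|\lambda|d^{-\theta})$. Hence
$$
\mathfrak f_1+\mathfrak f_2=o(1)|\lambda| .
$$
If $\mathfrak f_1=0$, these three relations give $|\lambda|=o(1)|\lambda|$.
\end{proof}

By (\ref{sign}) and Lemma \ref{force}, for large $d$ the continuous function $\mathfrak f_1$ has a zero $q_2\in J$. For this value Lemma \ref{bal} gives $\mathcal F_{u^d}(v)=0$, so $u$ solves the field equations. The perturbation $v$ is small, static and smooth at both horizons. Therefore $u$ is a static black hole with two horizons, and their surface gravities are those of $u_1$ and $u_2$. The bound on the curvature and the distance between the horizons follow from Lemma \ref{sph} and (\ref{sol}). This proves Theorem \ref{main2}.

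\section{The proof of Theorem \ref{main3}}

Now $n=4$, $\eps=1$ and $\beta=\gamma=0$. The equations (\ref{ode}) give $\sigma=1$ and
$$
r^2(1-f)+\alpha(1-f)^2=2m-q^2r^{-2}.
$$
Let $r_h$ be the horizon radius, and put $z=q/r_h^2$ and
$$
T=r^2+2\alpha(1-f)=\sqrt{r^4+4\alpha(2m-q^2r^{-2})}.
$$
Then $2m=r_h^2(1+z^2)+\alpha$. The potential of the horizon is a constant multiple of $z$, and
\begin{equation}\label{kappa}
\kappa=\frac{r_h(1-z^2)}{r_h^2+2\alpha}.
\end{equation}
We follow one of two analytic curves $u_s$ of black holes.
\begin{itemize}
\item If $\alpha<0$, we take $z=0$ and let $r_h$ decrease from a large value towards $\sqrt{-2\alpha}$. In this case we set the Maxwell field equal to zero throughout.
\item If $\alpha>0$, we take $r_h=\sqrt\alpha$ and let $z$ increase from $0$ towards $1$.
\end{itemize}
Along both curves, $f$, $T$ and $T'$ are positive for $r>r_h$, and $T$ and $T'$ are also positive at $r_h$. Moreover $r_h^2\neq2\alpha$.

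We work with fields invariant under $U(2)$ and complex conjugation. Let $\omega_1,\omega_2,\omega_3$ be an invariant orthonormal coframe of $S^3$, with $\omega_3$ dual to the Hopf fibers. Put $\mathbb T=2\omega_1^2+2\omega_2^2-4\omega_3^2$. An invariant static field is the sum of a spherically symmetric one and a trace-free, divergence-free tensor $\varphi(r)r^2\mathbb T$. The operator $L_s=L_{u_s}$ commutes with $O(4)$, so it preserves this splitting.

On invariant fields $L_s$ is a system on the $\R^2$ factor, so only covectors $\xi$ tangent to this factor matter. Let $h$ be diagonal on $\xi^\perp$, with eigenvalues $h_i$. Computing $R\dot R$ with double forms, we find that the symbol of $\dot\E^G$ is a constant multiple of the quadratic form
$$
|\xi|^2\sum_{i<j}(1+2\alpha K_{ij}^\perp)\,h_ih_j .
$$
Here $K^\perp_{ij}$ is the curvature of the plane orthogonal to $\xi$ and to the $i$-th and $j$-th eigenvectors. The coefficient is $T'/2r$ if both eigenvectors are tangent to $S^3$, and $T/r^2$ otherwise. So this form is non-degenerate on invariant tensors, and the reduced system is elliptic. Near infinity $L_s$ is elliptic in all directions. Hence Lemma \ref{fred} and its consequences hold for invariant fields.

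There is no spherically symmetric element in $\ker L_s$. Indeed, written in terms of the area radius, such an element solves the linearization of (\ref{ode}). It is therefore a variation of $(r_h,z)$ up to a radial diffeomorphism. It fixes $\kappa$ and $z$, so by (\ref{kappa}) and $r_h^2\neq2\alpha$ it also fixes $r_h$. Thus it equals $\mathcal L_Yu_s$ for a smooth radial field $Y=O(r^{1-\theta})$ with $\delta\delta^*Y=0$. Since $\theta>1$, we get $Y=0$.

\begin{lemma}\label{tt}
On the tensors $\varphi r^2\mathbb T$, the quadratic form of $L_s$ is a fixed non-zero multiple of
$$
\mathcal Q_s(\varphi)=\int_{r_h}^\infty\big(r^2T'f\,\varphi'^2+8rT''\varphi^2\big)\,dr .
$$
This form is positive at the beginning of each curve and takes negative values near its end.
\end{lemma}

\begin{proof}
The first statement agrees with \cite{DG}, \cite{T}, and we check it directly. Take
$$
g=d\varrho^2+r^2\big(e^{2\varphi}(\omega_1^2+\omega_2^2)+e^{-4\varphi}\omega_3^2\big).
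$$
The Maxwell term does not depend on $\varphi$. The spheres have principal curvatures $\mu_1=\mu_2=r_\varrho/r+\varphi_\varrho$ and $\mu_3=r_\varrho/r-2\varphi_\varrho$. The intrinsic curvatures of the planes orthogonal to the principal directions are
$$
K_1=K_2=r^{-2}e^{-8\varphi},\qquad K_3=r^{-2}(4e^{-2\varphi}-3e^{-8\varphi}).
$$
By Chern's transgression formula, $r^3\mathcal S^{(4)}_g=-2\partial_\varrho\big(r^3(\sum\mu_iK_i-\mu_1\mu_2\mu_3)\big)$. So, modulo a total derivative, the gravitational Lagrangian is
$$
r^3N\Big(\sum K_i+\sum_{i<j}\mu_i\mu_j\Big)+r^3N_\varrho\Big(\sum\mu_i+2\alpha\sum\mu_iK_i-2\alpha\mu_1\mu_2\mu_3\Big).
$$
Its part quadratic in $\varphi$ is
$$
-24Nr\varphi^2-3Nr^3\varphi_\varrho^2-48\alpha N_\varrho(r\varphi^2)_\varrho+6\alpha N_\varrho r^2r_\varrho\varphi_\varrho^2 .
$$
Integrating the third term by parts and using $N=r_\varrho=\sqrt f$, we obtain the integrand of $-\frac32\mathcal Q_s$.

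If $z=0$, then $T''$ has the sign of $r^4+24\alpha m$. This is positive at the beginning of both curves.

Let $\alpha<0$. Fix $\varphi$ with bounded support, equal to $1$ for $r\leq2\sqrt{-2\alpha}$. We have
$$
\int rT''\varphi^2=-r_hT'(r_h)-\int T'(r\varphi^2)' .
$$
As $r_h\to\sqrt{-2\alpha}$, the quantity $T'(r_h)=2r_h^3/(r_h^2+2\alpha)$ tends to infinity, while all other terms of $\mathcal Q_s(\varphi)$ stay bounded. So $\mathcal Q_s(\varphi)\to-\infty$.

Let $\alpha>0$ and $z=1$, and put $x=r-r_h$. Then $f=\frac{4x^2}{3\alpha}+O(x^3)$, $T'(r_h)=2r_h$ and $T''(r_h)=-\frac{10}3$. To leading order as $x\to0$, the integrand is a positive multiple of $x^2\varphi'^2-10\varphi^2$. The sharp constant in Hardy's inequality is $\frac14<10$. Hence the form is negative on some $\varphi$ with compact support in $x>0$, and this persists for $z$ close to $1$.
\end{proof}

Let $s_0$ be the infimum of the parameters for which $\mathcal Q_s$ takes a negative value. In the norm given by $\int(r^3(1-r_h/r)\varphi'^2+r\varphi^2)\,dr$, the form $\mathcal Q_s$ is a compact perturbation of a coercive one. So $\mathcal Q_{s_0}$ is non-negative and has a non-trivial kernel. An element $\varphi_0$ of the kernel is regular at the singular point $r_h$ of the Euler--Lagrange equation, and decays like $r^{-4}$. It is unique up to scale, and $\varphi_0(r_h)\neq0$. Thus $\ker L_{s_0}$ is spanned by $\varphi_0r^2\mathbb T$.

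Choose a compactly supported $\zeta$, proportional to $\mathbb T$, that pairs non-trivially with this kernel. For $(s,t)$ near $(s_0,0)$, the implicit function theorem gives $v(s,t)$ and $\lambda(s,t)$ with
$$
\mathcal F_{u_s}(v)=\lambda\zeta,\qquad\int\langle v,\zeta\rangle=t,\qquad v(s,0)=0,\qquad\lambda(s,0)=0 .
$$
For $s$ near $s_0$, the form $\mathcal Q_s$ is positive on the annihilator of $\zeta$. Differentiating in $t$ shows that $\partial_t\lambda(s,0)$ is a fixed non-zero multiple of the minimum of $\mathcal Q_s$ on the hyperplane $\int\langle v,\zeta\rangle=1$. This minimum is analytic in $s$. It is non-negative for $s\leq s_0$, and negative at points arbitrarily close to $s_0$. So it changes sign at $s_0$.

Consequently, for each small $t\neq0$, the function $\lambda(s,t)/t$ has a zero $s(t)$, with $s(t)\to s_0$ as $t\to0$. There $u_s+v$ is a static black hole. The trace-free part of its horizon metric is a non-zero multiple of $t\varphi_0(r_h)\mathbb T$, up to $o(t)$. So the horizon is a non-round Berger sphere, and Theorem \ref{main3} is proved.

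\section{Further comments and questions}

The two constructions lie on opposite sides of the ellipticity question raised in \cite{LS}. For covectors tangent to the spheres, the symbol in the last section contains the coefficient $T''/2$. The solutions of Theorem \ref{main3} arise only after this coefficient has become negative somewhere, and they are accessible because the symmetry removes those covectors. In Theorem \ref{main2}, by contrast, the gauged equations are elliptic everywhere, and their symbol is as close as we like to that of general relativity. There the new solutions come from horizons whose surface gravity is small but positive.

Our results leave three questions open at weak coupling. The first is whether uniqueness holds in vacuum. The second is whether it holds when $\Xi<0$, in which case (\ref{mass}) rules out the balancing used here. The third is whether it can be restored for $\Xi>0$ by requiring the horizon to be connected. The finitely many exceptional charges in Theorem \ref{main} are the natural places to look for a counterexample to this last statement.

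\bibliographystyle{amsplain}
\begin{thebibliography}{99}

\bibitem{AMNV} N. Arkani-Hamed, L. Motl, A. Nicolis and C. Vafa, \emph{The string landscape, black holes and gravity as the weakest force}, JHEP \textbf{06} (2007), 060.

\bibitem{Ba} R. Bartnik, \emph{The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. \textbf{39} (1986), 661--693.

\bibitem{B} A. L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem{BD} D. G. Boulware and S. Deser, \emph{String-generated gravity models}, Phys. Rev. Lett. \textbf{55} (1985), 2656--2660.

\bibitem{BM} G. L. Bunting and A. K. M. Masood-ul-Alam, \emph{Nonexistence of multiple black holes in asymptotically Euclidean static vacuum space-time}, Gen. Relativity Gravitation \textbf{19} (1987), 147--154.

\bibitem{DR} I. Davies and H. S. Reall, \emph{Well-posed formulation of Einstein--Maxwell effective field theory}, Phys. Rev. D \textbf{106} (2022), 104019.

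\bibitem{DGSW} \'O. J. C. Dias, G. W. Gibbons, J. E. Santos and B. Way, \emph{Static black binaries in de Sitter space}, Phys. Rev. Lett. \textbf{131} (2023), 131401.

\bibitem{DG} G. Dotti and R. J. Gleiser, \emph{Linear stability of Einstein--Gauss--Bonnet static spacetimes: tensor perturbations}, Phys. Rev. D \textbf{72} (2005), 044018.

\bibitem{GIS} G. W. Gibbons, D. Ida and T. Shiromizu, \emph{Uniqueness of (dilatonic) charged black holes and black $p$-branes in higher dimensions}, Phys. Rev. D \textbf{66} (2002), 044010.

\bibitem{HIR} S. Hollands, A. Ishibashi and H. S. Reall, \emph{A stationary black hole must be axisymmetric in effective field theory}, Comm. Math. Phys. \textbf{401} (2023), 2757--2791.

\bibitem{H} G. W. Horndeski, \emph{Conservation of charge and the Einstein--Maxwell field equations}, J. Math. Phys. \textbf{17} (1976), 1980--1987.

\bibitem{IK} A. Ishibashi and H. Kodama, \emph{Stability of higher-dimensional Schwarzschild black holes}, Prog. Theor. Phys. \textbf{110} (2003), 901--919.

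\bibitem{I} W. Israel, \emph{Event horizons in static vacuum space-times}, Phys. Rev. \textbf{164} (1967), 1776--1779.

\bibitem{K} N. Kapouleas, \emph{Complete constant mean curvature surfaces in Euclidean three-space}, Ann. of Math. \textbf{131} (1990), 239--330.

\bibitem{KMP} Y. Kats, L. Motl and M. Padi, \emph{Higher-order corrections to mass-charge relation of extremal black holes}, JHEP \textbf{12} (2007), 068.

\bibitem{L} M.-L. Labbi, \emph{Double forms, curvature structures and the $(p,q)$-curvatures}, Trans. Amer. Math. Soc. \textbf{357} (2005), 3971--3992.

\bibitem{LS} L. L. de Lima and N. L. Santos, \emph{Deformations of $2k$-Einstein structures}, J. Geom. Phys. \textbf{60} (2010), 1279--1287.

\bibitem{LM} R. B. Lockhart and R. C. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa \textbf{12} (1985), 409--447.

\bibitem{Lo} D. Lovelock, \emph{The Einstein tensor and its generalizations}, J. Math. Phys. \textbf{12} (1971), 498--501.

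\bibitem{MA} A. K. M. Masood-ul-Alam, \emph{Uniqueness proof of static charged black holes revisited}, Classical Quantum Gravity \textbf{9} (1992), L53--L55.

\bibitem{My} R. C. Myers, \emph{Higher-dimensional black holes in compactified space-times}, Phys. Rev. D \textbf{35} (1987), 455--466.

\bibitem{Ro} M. Rogatko, Phys. Rev. D \textbf{89} (2014), 124022.

\bibitem{T} T. Takahashi, \emph{Instability of charged Lovelock black holes}, Prog. Theor. Phys. \textbf{125} (2011), 1289--1310.

\bibitem{W} D. L. Wiltshire, \emph{Spherically symmetric solutions of Einstein--Maxwell theory with a Gauss--Bonnet term}, Phys. Lett. B \textbf{169} (1986), 36--40.

\bibitem{Z} R. Zegers, \emph{Birkhoff's theorem in Lovelock gravity}, J. Math. Phys. \textbf{46} (2005), 072502.

\end{thebibliography}

\end{document}
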